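\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\DD{\mathcal{D}}
\newcommand\FF{\mathcal{F}}
\newcommand\MM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\vol{\operatorname{vol}}
\newcommand\suppe{\operatorname{supp}^{\mathrm{e}}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\inte{int}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\CH{CH}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[First order rigidity of diffeomorphism groups]{A short proof of first order rigidity for diffeomorphism groups of smooth manifolds}
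\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kim, Koberda and de la Nuez Gonz\'alez: the first order theory of the $C^r$--diffeomorphism group of a closed connected manifold determines both $r$ and the manifold. One argument covers all positive dimensions, all $r\in\{0\}\cup[1,\infty]$, and the volume-preserving case. We interpret the real field and a single coordinate chart with parameters, and carry them over to any elementarily equivalent diffeomorphism group. Beyond textbook analysis and differential topology, we use only Rubin's lemma that supports are definable.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper, we give a short proof that diffeomorphism groups of closed manifolds are first order rigid.

Let $M$ be a smooth manifold and let $r\in\{0\}\cup[1,\infty]$. We write $\Diff^r(M)$ for the group of $C^r$ diffeomorphisms, so that $\Diff^0(M)=\Homeo(M)$, and $\Diff^r_{\vol}(M)$ for the subgroup preserving a given smooth volume form. A subscript $0$ indicates the identity component. The first order sentences true in a group $G$ form its \emph{theory} $\Th G$, and groups with the same theory are \emph{elementarily equivalent}. The following result is due to Kim, Koberda and de la Nuez Gonz\'alez~\cite{KKN-diff}.

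\begin{mainthm}
Let $M$ be a closed, connected, smooth manifold, let $N$ be an arbitrary smooth manifold, and let $r,s\in\{0\}\cup[1,\infty]$. Let $G$ and $H$ be elementarily equivalent groups in one of the following two situations.
\begin{enumerate}[(i)]
\item We have
\[\Diff^r_0(M)\le G\le\Diff^r(M),\qquad \Diff^s_0(N)\le H\le\Diff^s(N).\]
\item Both manifolds have dimension at least two and carry smooth volume forms, and
\[\Diff^r_{0,\vol}(M)\le G\le\Diff^r_{\vol}(M),\qquad \Diff^s_{0,\vol}(N)\le H\le\Diff^s_{\vol}(N).\]
\end{enumerate}
Then $r=s$ and $N$ is homeomorphic to $M$. If $r\ge1$, then $N$ is diffeomorphic to $M$.
\end{mainthm}

\begin{rem}
Our manifolds have positive dimension. Unless we say otherwise they may be noncompact or disconnected, and may have boundary; we put $M^\circ=M\setminus\partial M$. For an integer $k$ and $0<\alpha<1$, a map is $C^{k+\alpha}$ if it is $C^k$ and its derivatives of order $k$ are locally $\alpha$--H\"older. For every real $q\ge1$, the class $C^q$ is closed under composition and satisfies the inverse function theorem.
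\end{rem}

For isomorphic groups and integer regularities, the result goes back to Takens and Filipkiewicz~\cite{Takens,Fil}; see also~\cite{KK-book}. The proof of the Main Theorem in~\cite{KKN-diff} builds on the treatment of homeomorphism groups in~\cite{KKN-homeo}. It interprets connected components of regular open sets, second order arithmetic, points, covering dimension and parametrized balls. It then recognizes the manifold through the Bochner--Montgomery theorem~\cite{BM} and through topological and smooth versions of a lemma of Cheeger and Kister~\cite{CK}. It detects the regularity through Harrison's unsmoothable diffeomorphisms~\cite{Harrison} in dimension at least two, and through~\cite{KK-free,KK-crit} on the circle. Koberda and de la Nuez Gonz\'alez~\cite{KN} have another approach to the homeomorphism type, for locally approximating groups. Their rigidity theorem does not address smooth structures, regularity, or volume-preserving groups.

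Our proof does not rely on these results. We work in a class of groups that contains both cases of the Main Theorem. Write $B(t)$ for the open ball of radius $t$ about the origin of $\R^n$.

\begin{defn}
Let $\DD_n$ be the group of diffeomorphisms of $B(6)$ that are joined to the identity by a compactly supported smooth isotopy, which is required to preserve volume if $n\ge2$. Given $G\le\Homeo(M)$, a smooth chart $\phi\colon B(6)\to M^\circ$ is \emph{good} if the elements of $\phi\DD_n\phi^{-1}$, extended by the identity, belong to $G$. We let $\MM$ be the class of pairs $(M,G)$ for which the images of good charts cover $M^\circ$.
\end{defn}

The pairs in the Main Theorem belong to $\MM$. In case (i), every smooth chart is good. In case (ii), a chart is good if the volume form has constant density in it. Such charts exist around every point, since a density $w$ becomes constant when the coordinate $x_1$ is replaced by $\int_0^{x_1}w\,dx_1$.

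As in~\cite{KKN-diff}, we divide the work between two theorems.

\begin{thmA}[Manifold recognition]\label{thm:mfd}
Let $(M,G)\in\MM$, with $M$ closed and connected. There is a sentence $\theta\in\Th G$ such that if $(N,H)\in\MM$ and $H\models\theta$, then $N$ is homeomorphic to $M$. If $G\le\Diff^1(M)$, then $\theta$ can be chosen so that every such $N$ is diffeomorphic to $M$.
\end{thmA}

\begin{thmA}[Regularity detection]\label{thm:reg}
For every $n\ge1$ and every rational $q\ge1$, there is a sentence $\rho_{n,q}$ with the following property. If $(M,G)\in\MM$ and $M$ is a connected $n$--manifold without boundary, then
\[G\models\rho_{n,q}\quad\Longleftrightarrow\quad G\le\Diff^q(M).\]
\end{thmA}

The Main Theorem follows because its groups satisfy $G\le\Diff^q(M)$ exactly when $q\le r$; see Section~\ref{s:reg}.

Three observations make the proof short. First, our formulae have parameters, and we only need to understand them for one convenient choice of smooth parameters in $G$. Elementary equivalence supplies parameters in $H$. There we check just two things: that the interpreted points are the points of $N^\circ$, and that the interpreted field is $\R$. Second, the assertion that every group element is $C^q$ in a given chart is first order over the real field, and it forces the chart itself to be $C^q$. This gives the smooth structure and the regularity at once. Third, we carry over an atlas with $C^1$ control even when $r=0$, so that a tubular neighborhood suffices to compare the manifolds.

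Several ideas are borrowed. Describing a chart by commuting local flows, and recognizing a manifold from an approximate embedding in Euclidean space, come from~\cite{KKN-homeo,KKN-diff}; the latter idea goes back to~\cite{CK}. Condition (F3) below is a form of Rubin's criterion for the convergence of an ultrafilter~\cite{Rubin,BEM}, and a similar formula is used in~\cite{KN}. Lemma~\ref{lem:transl} localizes the familiar description of the centralizer of a dense group of translations, by a periodicity argument of Fine--Wilf type~\cite{FW}. Lemma~\ref{lem:smooth} uses the method of Baire category and averaging due to Bochner and Montgomery~\cite{BM,MZ}. Mann and Wolff~\cite{MW} obtained a related H\"older statement in dimension one by other means.

In Section~\ref{s:interp} we interpret a chart and prove a transfer theorem. Section~\ref{s:mfd} contains the proof of Theorem~\ref{thm:mfd}, and Section~\ref{s:reg} those of Theorem~\ref{thm:reg} and of the Main Theorem.

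\section{Interpreting supports, points and coordinates}\label{s:interp}
Let $(M,G)\in\MM$. We regard $G$ as a group of homeomorphisms of $M^\circ$, on which it acts faithfully. For $g\in G$, let $\supp g$ be the set of points of $M^\circ$ moved by $g$. With closures taken in $M^\circ$, we put
\[\suppe g=\inte\cl\supp g,\qquad G[U]=\{g\in G\mid\supp g\subseteq U\},\]
and
\[\cS=\{\suppe g\mid 1\ne g\in G\},\qquad \cS_p=\{U\in\cS\mid p\in U\}.\]
A structure is \emph{interpreted} in $G$ if its sorts are definable sets of tuples modulo definable equivalence relations, and its operations and relations are definable.

\subsection{Preliminaries on good charts}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{lem}\label{lem:flows}
The group $\DD_n$ has the following properties.
\begin{enumerate}
\item If $K$ and $K+v$ are compact subsets of $B(6)$, then some element of $\DD_n$ agrees with $x\mapsto x+v$ on $K$.
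\item Each of the following maps agrees on $B(1)$ with an element of $\DD_n$:
\begin{align*}
&x\mapsto x+x_ie_j\ \ (i\ne j)\quad\text{and}\quad x\mapsto x+x_1^2e_2 &&\text{if }n\ge2,\\
&x\mapsto x+x^2/4&&\text{if }n=1.
\end{align*}
\item For $0<t<6$, there is $g\in\DD_n$ with $\suppe g=B(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $x+x^2/4$ has positive derivative on $[-1,1]$, so it extends to a compactly supported diffeomorphism of $(-6,6)$. The linear isotopy joins this extension to the identity.

The other maps in (1) and (2) are time-one maps of the divergence-free fields $X=v$, $x_ie_j$ and $x_1^2e_2$. The relevant trajectories lie in a compact subset of $B(6)$. Choose $\kappa\in C_c^\infty(B(6))$ equal to $1$ near that set. If $n=1$, replace $X$ by $\kappa X$. If $n\ge2$, write the closed form $\iota_X(dx_1\wedge\dots\wedge dx_n)$ as $d\xi$, and replace $X$ by the divergence-free field corresponding to $d(\kappa\xi)$.

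For (3), let $\eta\colon B(6)\to[0,1]$ be smooth, radial, and positive exactly on $B(t)$. Take the time-one map of $\eta e_1$ if $n=1$, and that of $\eta\cdot(x_1e_2-x_2e_1)$ if $n\ge2$. The latter rotates each sphere about the origin through the angle $\eta$.
\end{proof}

Restricting a good chart to a round ball and rescaling gives another good chart. Thus every point of $M^\circ$ is the center of arbitrarily small good charts. By part (3), the family $\cS$ is a basis for the topology of $M^\circ$. By part (1), for every open $U\subseteq M^\circ$, the group $G[U]$ and its subgroup of smooth diffeomorphisms have open orbits in $U$. Both groups are therefore transitive on $U$ if $U$ is connected.

\subsection{On supports}
The next lemma is the only result about groups of homeomorphisms that we quote. Its proof is an elementary commutator argument.

\begin{lem}[{Rubin~\cite{Rubin}; see~\cite[Proposition 2.1]{BEM}}]\label{lem:rubin}
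Let $G$ be a group of homeomorphisms of a Hausdorff space such that $G[U]\ne1$ for every nonempty open $U$. For $f\in G$, let $A_f$ be the set of $g\in G$ with the following property: whenever $h\in G$ and $[f,h]\ne1$, there are $f_1,f_2$ in the centralizer $C_G(g)$ such that $1\ne[f_1,[f_2,h]]\in C_G(g)$. Then $G[\suppe f]$ is the centralizer of $\{g^{12}\mid g\in A_f\}$.
\end{lem}

So a single group formula expresses $g\in G[\suppe f]$, or equivalently $\suppe g\subseteq\suppe f$, for all pairs in $\MM$. This interprets the set $\cS$, together with inclusion, the relation $g\in G[U]$, and the action $g(\suppe f)=\suppe(gfg^{-1})$. Since $\cS$ is a basis, we can express $U\cap V=\varnothing$ and $U\cap V\subseteq W$ by quantifying over the members of $\cS$ contained in both $U$ and $V$. We can also express that $g$ and $h$ agree on $U$, as this means $U\cap\suppe(h^{-1}g)=\varnothing$.

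\subsection{On points}
We will represent a point $p$ by the family $\cS_p$. The following conditions recognize such a family, and they are first order whenever $\FF$ is definable.

\begin{lem}\label{lem:points}
Let $(M,G)\in\MM$ and $\FF\subseteq\cS$. Consider the following conditions, where $U,V,W$ range over $\cS$.
\begin{enumerate}[\upshape(F1)]
\item The intersection of any two members of $\FF$ contains a member of $\FF$.
\item For every $U$ there is $g\in G$ with $gU\in\FF$.
\item For every $U\in\FF$ there is $V\subseteq U$ such that each $W\subseteq V$ satisfies $gW\in\FF$ for some $g\in G[U]$.
\item If $U\notin\FF$, then $G[U]$ preserves $\FF$.
\item No $U$ is contained in all members of $\FF$.
\end{enumerate}
They all hold if and only if $G$ is transitive on $M^\circ$ and $\FF=\cS_p$ for some $p\in M^\circ$.
\end{lem}

\begin{proof}
Suppose that $G$ is transitive and $\FF=\cS_p$. For (F3), take $V$ to be a small ball about $p$ and move a point of $W$ to $p$ by an element of $G[V]$. The other four conditions are immediate.

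Conversely, assume the five conditions. By (F2), the family $\FF$ is nonempty. In (F3), choose $W$ with compact closure in $V$. Since $G[U]$ preserves $U$, we see that every $U\in\FF$ contains the compact closure of a member of $\FF$. By (F1) these compact sets have the finite intersection property. Hence $K=\bigcap\FF$ contains a point $p$, and $\FF\subseteq\cS_p$.

Suppose that $p\in U\notin\FF$. By (F4), the set $K$ contains the orbit $G[U]p$, which is open. This contradicts (F5), so $\FF=\cS_p$. Finally, the orbit $Gp$ is dense by (F2). As all orbits are open, it is the only one.
\end{proof}

\subsection{On coordinates}\label{ss:coord}
By a \emph{topological chart} we mean an open topological embedding $\psi\colon B(1)\to M^\circ$. Let $\CH(M,G,\psi)$ be the three-sorted structure consisting of the group $G$, the set $M^\circ$ with its $G$--action, the ordered field $\R$, and the graph of $\psi$ as a subset of $\R^n\times M^\circ$. We denote its language by $L_n$. A good chart gives a topological chart by restriction.

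\emph{In this subsection, $M$ is connected, $\phi$ is a good chart, and we identify $B(6)$ with its image under $\phi$.} Put $\lambda=1/3$ and $\mu=\sqrt2/3$, and note that $\lambda+\mu<1$. By Lemma~\ref{lem:flows}, we may choose the following finitely many elements of $G$, which we call \emph{standard parameters}:
\begin{itemize}
\item elements $g$ with $\suppe g$ equal to $B(1)$, $B(2)$, $B(3)$ and $B(5)$;
\item for each $v\in\{\lambda e_i,\mu e_i\mid 1\le i\le n\}$, an element $a_v$ that agrees with $x\mapsto x+v$ on $B(5)$;
\item elements that agree on $B(1)$ with the maps in Lemma~\ref{lem:flows}(2).
\end{itemize}
Here ``definable'' will mean definable from the standard parameters by a formula that depends only on $n$. For instance, the set
\[T=\{g\in G\mid gB(3)\subseteq B(5),\text{ and }ga_v=a_vg\text{ on }B(3)\text{ for all }v\}\]
is definable.

\begin{lem}\label{lem:transl}
Every element of $T$ restricts to a translation on $B(2)$, and the translation by each $w\in B(2)$ arises in this way.
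\end{lem}

\begin{proof}
Let $g\in T$, and put $d(x)=g(x)-x$ on $B(3)$. Then $d(x+v)=d(x)$ whenever $v\in\{\lambda e_i,\mu e_i\}$ and $x,x+v\in B(3)$. So for $x\in B(2)$, the continuous function $t\mapsto d(x+te_i)$ on $[0,\lambda+\mu)$ is invariant under the map that sends $t$ to $t+\lambda$ if $t<\mu$, and to $t-\mu$ otherwise. This map is an irrational rotation, so the function is constant. Thus $d$ is locally constant along all coordinate lines in $B(2)$, and hence is constant on $B(2)$.

Conversely, if $|w|<2$ then Lemma~\ref{lem:flows}(1) gives an element that agrees with $x\mapsto x+w$ on $B(4)$. It belongs to $T$.
\end{proof}

\begin{prop}\label{prop:interp}
The family $\cS_0$ associated with the origin is definable. The structure $\CH(M,G,\phi)$ is interpreted in $G$ from the standard parameters, by formulae depending only on $n$, with the point $g(0)$ represented by the family $g\cS_0$.
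\end{prop}

\begin{proof}
\emph{Points.} We claim that $U\in\cS_0$ if and only if there are $g,h\in T$ such that
\[gB(1)\cap B(1)\ne\varnothing,\qquad hB(1)\cap B(1)\ne\varnothing,\qquad gB(2)\cap hB(2)\subseteq U.\]
The first two conditions say that $g$ and $h$ translate $B(2)$ by vectors of length less than $2$, so that $0\in gB(2)\cap hB(2)$. Conversely, the set $(B(2)+w)\cap(B(2)-w)$ shrinks to the origin as $|w|$ increases to $2$. This proves the claim. Since $G$ is transitive on $M^\circ$, and since $g(0)=h(0)$ exactly when $g\cS_0=h\cS_0$, we have interpreted $M^\circ$, the action, and the relation $x\in U$.

\emph{Addition.} For $x,y,z\in B(2)$, we have $x+y=z$ if and only if some $g\in T$ satisfies $g(0)=x$ and $g(y)=z$. So this relation is definable, and hence so are negation and the midpoint operation on $B(1)$.

\emph{Coordinates and multiplication.} Identify $I=(-1,1)$ with $Ie_1$. Suppose $n\ge2$. Subtracting $x$ from the maps in Lemma~\ref{lem:flows}(2), we see that $x\mapsto x_ie_j$ for $i\ne j$ and $x\mapsto x_1^2e_2$ are definable self-maps of $B(1)$. Composing with $x\mapsto x_2e_1$, we also obtain $x\mapsto x_1e_1$ and $x\mapsto x_1^2e_1$. Thus the set $I$, the $n$ coordinate functions $B(1)\to I$, and squaring on $I$ are definable. If $n=1$ then $I=B(1)$, and we obtain $x^2$ by doubling $x^2/4$ twice. In either case, multiplication on $I$ is defined by
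\[xy=\Bigl(\frac{x+y}2\Bigr)^2-\Bigl(\frac{x-y}2\Bigr)^2.\]

\emph{The field.} Represent the real number $a/b$ by the pair $(a,b)\in I\times(I\setminus\{0\})$. Two pairs $(a,b)$ and $(c,d)$ represent the same number when $ad=bc$. Their product and sum are represented by
\[(ac,bd)\qquad\text{and}\qquad\Bigl(\frac{ad+bc}2,\frac{bd}2\Bigr).\]
The nonnegative numbers are the squares, and the inclusion $I\to\R$ sends $x$ to the class of $(xb,b)$. So the ordered field $\R$ is interpreted, and the coordinate functions $B(1)\to\R$ define the graph of $\phi$.
\end{proof}

\subsection{Transferring a chart}
The rest of the paper uses logic only through the following statement.

\begin{thm}\label{thm:transfer}
For every $L_n$--sentence $\sigma$, there is a group sentence $\sigma^*$ with the following properties.
\begin{enumerate}
\item Let $(M,G)\in\MM$ with $M$ connected. If $\CH(M,G,\phi)\models\sigma$ for some good chart $\phi$, then $G\models\sigma^*$.
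\item Let $(N,H)\in\MM$. If $H\models\sigma^*$, then $H$ is transitive on $N^\circ$, and $\CH(N,H,\psi)\models\sigma$ for some topological chart $\psi$.
\end{enumerate}
\end{thm}

\begin{proof}
The formulae of Proposition~\ref{prop:interp} can be evaluated at an arbitrary tuple of parameters. Let $\sigma^*$ assert that for some tuple the following hold.
\begin{enumerate}[(a)]
\item The formula for $\cS_0$ defines a family $\FF\subseteq\cS$ satisfying (F1)--(F5). We let $P$ be the interpreted set of translates $h\FF$, with basic open sets $\{h\FF\mid U\in h\FF\}$ for $U\in\cS$.
\item The formulae for $\R$ and $\phi$ define an ordered field $R$ and a homeomorphism $\psi$ from the open unit ball of $R^n$ onto an open subset of $P$. Here $R$ has the order topology.
\item The group, its action on $P$, the field $R$ and the map $\psi$ satisfy $\sigma$.
\end{enumerate}
These conditions are first order; for (b), note that both topologies have definable bases. Part (1) is witnessed by standard parameters.

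Suppose $H\models\sigma^*$. By Lemma~\ref{lem:points}, the group $H$ is transitive on $N^\circ$, and $p\mapsto\cS_p$ is an equivariant homeomorphism $N^\circ\to P$. It remains to show that $R\cong\R$ as an ordered field, that is, that $R$ is Dedekind complete. If it is not, then the upper bounds of a nonempty bounded set without supremum form a proper, nonempty, open and closed final segment of $R$. The affine images of this segment separate any two points of $R$. Hence $R^n$ is totally disconnected. This is impossible, because its unit ball is homeomorphic to a nonempty open subset of $N^\circ$.
\end{proof}

\section{Manifold recognition}\label{s:mfd}
\subsection{Smoothness of the transferred chart}
Theorem~\ref{thm:transfer} provides only a topological chart. We improve it by means of the following lemma.

\begin{lem}\label{lem:smooth}
Let $1\le q<\infty$, and let $f\colon B(6)\to\R^n$ be an open topological embedding. Suppose that for every $v\in\R^n$, the map
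\[u_v(y)=f(f^{-1}(y)+v)\]
is $C^q$ on its domain. Then $f$ is a $C^q$ diffeomorphism onto its image.
\end{lem}

\begin{proof}
Each $u_v$ is a $C^q$ diffeomorphism with inverse $u_{-v}$, and $f(x+v)=u_v(f(x))$. So it suffices to show that $f$ is a $C^q$ diffeomorphism near one point.

Choose a closed ball $K\subseteq f(B(1))$ centered at $f(0)$. The function $v\mapsto\|u_v\|_{C^q(K)}$ is finite on $B(1)$. It is also lower semicontinuous. Indeed, an iterated difference quotient is an average of the corresponding partial derivative, and converges to that derivative as the step tends to zero. Hence each supremum in the norm, including the H\"older seminorm, may be taken over difference quotients instead of derivatives, and difference quotients are continuous in $v$. By Baire's theorem, the norms $\|u_v\|_{C^q(K)}$ are bounded for $v$ in some open ball $V\subseteq B(1)$.

For $\kappa\in C_c^\infty(V)$, the convolution
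\[f_\kappa(x)=\int f(x+v)\kappa(v)\,dv\]
is smooth on $B(1)$. Moreover, the map
\[f_\kappa\circ f^{-1}=\int u_v\,\kappa(v)\,dv\]
is $C^q$ on $\inte K$, by the uniform bound and differentiation under the integral sign.

As $\kappa$ varies, the differentials at $0$ of the components of the maps $f_\kappa$ span the dual of $\R^n$. Otherwise, some vector $e\ne0$ would satisfy
\[0=\partial_ef_\kappa(0)=-\int f\,\partial_e\kappa\qquad\text{for all }\kappa\in C_c^\infty(V).\]
The continuous map $f$ would then be constant on the segments of $V$ parallel to $e$, contrary to its injectivity.

We can therefore choose $n$ such components that form a smooth map $F$ with $DF(0)$ invertible. Then $f^{-1}=F^{-1}\circ(F\circ f^{-1})$ is $C^q$ on an open neighborhood of $f(0)$. The image of this neighborhood is open, so by Sard's theorem for $C^1$ maps in equal dimensions, the neighborhood contains a regular point of $f^{-1}$. The inverse function theorem at that point completes the proof.
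\end{proof}

For a rational $q\ge1$, let $\sigma_q$ be the statement
\begin{center}
``for every group element $g$, the map $\psi^{-1}g\psi$ is $C^q$ on its domain.''
\end{center}
This is an $L_n$--sentence. The existence and continuity of finitely many derivatives are $\epsilon$--$\delta$ statements, and a H\"older condition with rational exponent $a/b$ on a function $u$ reads $|u(x)-u(y)|^b\le C|x-y|^a$.

\begin{prop}\label{prop:smooth}
Let $(N,H)\in\MM$, and let $\psi$ be a topological chart such that $\CH(N,H,\psi)\models\sigma_q$. Then for every $h\in H$, the map $h\psi$ is a $C^q$ diffeomorphism onto its image.
\end{prop}

\begin{proof}
The chart $h\psi$ also satisfies $\sigma_q$, so we may assume $h=1$. Given a point in the image of $\psi$, choose a good chart $\chi$ centered at that point with image inside that of $\psi$. The two charts have the same dimension, by invariance of domain. Put $f=\psi^{-1}\chi$. By Lemma~\ref{lem:flows}(1), each of the maps $u_v$ associated with $f$ is locally of the form $\psi^{-1}g\psi$ with $g\in H$, and so is $C^q$. By Lemma~\ref{lem:smooth}, the map $\psi^{-1}\chi$ is a $C^q$ diffeomorphism onto its image.
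\end{proof}

\subsection{Proof of Theorem~\ref{thm:mfd}}
We use three standard facts. The nearest point projection onto a closed $C^2$ submanifold of Euclidean space is defined and $C^1$ on a neighborhood of the submanifold~\cite{Foote}. The $C^1$ embeddings of a compact ball into a manifold form an open set in the $C^1$ topology. Finally, $C^1$--diffeomorphic smooth closed manifolds are diffeomorphic. For the last two facts, see~\cite[Chapter 2]{Hirsch}.

\emph{An embedding of $M$.} Let $n=\dim M$, and fix a good chart $\phi$. Since $M$ is closed and connected, there are smooth diffeomorphisms $g_1,\dots,g_m\in G$ such that the images of $B(1/4)$ under the charts $\phi_i=g_i\phi$ cover $M$. The function
\[\beta(x)=\max(0,1-4|x|^2)^3\]
is $C^2$, is positive exactly on $B(1/2)$, and exceeds $2/5$ on $B(1/4)$. Define $E=(E_1,\dots,E_m)\colon M\to\R^{m(n+1)}$ by
\begin{equation}\label{eq:embed}
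E_i(y)=\begin{cases}(\beta(x),\beta(x)x)&\text{if }y=\phi_i(x)\text{ with }x\in B(1),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
On the set where $E_i\ne0$, we recover $\phi_i^{-1}$ from $E_i$ by a division. Hence $E$ is a $C^2$ embedding. Let $\pi$ be the nearest point projection onto $E(M)$, and put $D=\cl B(1/2)$.

Choose a rational $\epsilon\in(0,1/10)$ so small that for every $i$ and every $C^1$ map $u$ with $\|u-E\phi_i\|_{C^1(D)}<2\epsilon$, the composition $\pi u\colon D\to E(M)$ is defined and is a $C^1$ embedding. By the Weierstrass theorem, there are polynomial maps $Q_i$ with rational coefficients such that $\|E\phi_i-Q_i\|_{C^1(D)}<\epsilon$.

\emph{The sentence.} Let $\sigma$ be the $L_n$--sentence stating that there are group elements $h_1,\dots,h_m$ for which the charts $\psi_i=h_i\psi$ satisfy the following:
\begin{enumerate}[(a)]
\item every point belongs to some $\psi_i(B(1/4))$;
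\item if $E'$ is defined by~\eqref{eq:embed} with $\psi_i$ in place of $\phi_i$, then each $E'\psi_i$ is $C^1$ and $\|E'\psi_i-Q_i\|_{C^1(D)}<\epsilon$.
\end{enumerate}
This is first order, since $\beta$, $Q_i$ and $\epsilon$ are definable in the real field without parameters. It holds in $\CH(M,G,\phi)$, with $h_i=g_i$. If $G\le\Diff^1(M)$, then $\sigma_1$ holds there as well, and we put $\theta=(\sigma\wedge\sigma_1)^*$. Otherwise we put $\theta=\sigma^*$. By Theorem~\ref{thm:transfer}, we have $G\models\theta$.

\emph{Recognizing $N$.} Suppose that $(N,H)\in\MM$ and $H\models\theta$. Theorem~\ref{thm:transfer} gives a topological chart $\psi$ of $N$ and elements $h_i\in H$ satisfying (a) and (b). By (a), the interior $N^\circ$ is the union of the compact sets $\psi_i(D)$. It is thus closed as well as dense in $N$, so $N$ is a closed manifold.

By (b) and the choice of $\epsilon$, the map
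\[f=\pi\circ E'\colon N\to E(M)\]
is defined, and each $f\psi_i$ is a $C^1$ embedding of $D$. Hence $f$ is a local homeomorphism. Its image is open and compact and $M$ is connected, so $f$ is onto.

To see that $f$ is injective, note that every value of $E'$ lies within $2\epsilon$ of $E(M)$, so that $|f-E'|<2\epsilon$. If $f(y)=f(z)$, it follows that
\[|E'(y)-E'(z)|<4\epsilon<2/5.\]
Choose $i$ with $y\in\psi_i(B(1/4))$. The first coordinate of $E'_i(y)$ exceeds $2/5$, so $E'_i(z)\ne0$ and $z\in\psi_i(D)$. As $f$ is injective on $\psi_i(D)$, we get $y=z$. Therefore $E^{-1}f\colon N\to M$ is a homeomorphism.

If $G\le\Diff^1(M)$, then $\psi$ also satisfies $\sigma_1$. By Proposition~\ref{prop:smooth}, each $\psi_i$ is a $C^1$ diffeomorphism onto its image. So $E^{-1}f$ is a $C^1$ diffeomorphism, and $N$ is diffeomorphic to $M$.\qed

\section{Regularity detection}\label{s:reg}
The sentence $\sigma_q$ also detects the regularity.

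\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $\rho_{n,q}=(\sigma_q)^*$. If $G\le\Diff^q(M)$, then $\sigma_q$ holds in every good chart, so $G\models\rho_{n,q}$ by Theorem~\ref{thm:transfer}.

Conversely, suppose $G\models\rho_{n,q}$. Then $\sigma_q$ holds in some topological chart $\psi$. The charts $h\psi$ with $h\in G$ cover $M$, and they are $C^q$ diffeomorphisms onto their images by Proposition~\ref{prop:smooth}. On the image of $h\psi$, an element $g\in G$ equals $(gh\psi)\circ(h\psi)^{-1}$. Hence every element of $G$ is $C^q$.
\end{proof}

To conclude, we need only that the groups in the Main Theorem are not smoother than stated.

\begin{lem}\label{lem:exact}
Let $M$, $G$ and $r$ be as in either case of the Main Theorem, and let $1\le q<\infty$. Then $G\le\Diff^q(M)$ if and only if $q\le r$.
\end{lem}

\begin{proof}
The inclusion is clear if $q\le r$. If $r<q$, choose a non-integer $\gamma\in(r,q)$ and a function $\kappa\in C_c^\infty((0,1))$ equal to $1$ near $1/2$. The function
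\[\eta(t)=\kappa(t)\max(0,t-1/2)^\gamma\]
is $C^r$, and is not $C^q$ near $1/2$. We work in a smooth chart, chosen in case (ii) so that the volume form has constant density.

If $n=\dim M$ is $1$, put $g_c(x)=x+c\eta(x)$. Since $\eta'$ is bounded below away from the point $1/2$, this is a $C^r$ diffeomorphism for small $c\ge0$. If $n\ge2$, let $g_c$ rotate each sphere $|x|=t$ through the angle $c\eta(t)$ in the $(x_1,x_2)$--plane. This map is $C^r$, preserves volume, and has inverse $g_{-c}$.

In both cases $c\mapsto g_c$ is a compactly supported path that starts at the identity and is continuous in the $C^r$ topology. So $g_c\in G$ for small $c>0$. The restriction of $g_c$ to the first coordinate axis is not $C^q$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The pairs $(M,G)$ and $(N,H)$ belong to $\MM$. By Theorem~\ref{thm:mfd}, the manifold $N$ is homeomorphic to $M$, and is diffeomorphic to $M$ if $r\ge1$. In particular, $N$ is closed, connected, and of the same dimension $n$ as $M$. For every rational $q\ge1$, Theorem~\ref{thm:reg} and Lemma~\ref{lem:exact} now give
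\[q\le r\iff G\models\rho_{n,q}\iff H\models\rho_{n,q}\iff q\le s.\]
Since $r$ and $s$ lie in $\{0\}\cup[1,\infty]$, it follows that $r=s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEM}
J.~Belk, L.~Elliott and F.~Matucci, \emph{A short proof of Rubin's theorem}, Israel J. Math. (2025); arXiv:2203.05930.

\bibitem{BM}
S.~Bochner and D.~Montgomery, \emph{Groups of differentiable and real or complex analytic transformations}, Ann. of Math. (2) \textbf{46} (1945), 685--694.

\bibitem{CK}
J.~Cheeger and J.~M. Kister, \emph{Counting topological manifolds}, Topology \textbf{9} (1970), 149--151.

\bibitem{Fil}
R.~P. Filipkiewicz, \emph{Isomorphisms between diffeomorphism groups}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 159--171.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{Foote}
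R.~L. Foote, \emph{Regularity of the distance function}, Proc. Amer. Math. Soc. \textbf{92} (1984), 153--155.

\bibitem{Harrison}
J.~Harrison, \emph{Unsmoothable diffeomorphisms on higher dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{73} (1979), 249--255.

\bibitem{Hirsch}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{KK-free}
S.-h. Kim and T.~Koberda, \emph{Free products and the algebraic structure of diffeomorphism groups}, J. Topol. \textbf{11} (2018), 1054--1076.

\bibitem{KK-crit}
S.-h. Kim and T.~Koberda, \emph{Diffeomorphism groups of critical regularity}, Invent. Math. \textbf{221} (2020), 421--501.

\bibitem{KK-book}
S.-h. Kim and T.~Koberda, \emph{Structure and regularity of group actions on one-manifolds}, Springer Monographs in Mathematics, Springer, 2021.

\bibitem{KKN-homeo}
S.-h. Kim, T.~Koberda and J.~de~la Nuez~Gonz\'alez, \emph{First order rigidity of homeomorphism groups of manifolds}, arXiv:2302.01481.

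\bibitem{KKN-diff}
S.-h. Kim, T.~Koberda and J.~de~la Nuez~Gonz\'alez, \emph{Elementary equivalence and diffeomorphism groups of smooth manifolds}, arXiv:2507.07427.

\bibitem{KN}
T.~Koberda and J.~de~la Nuez~Gonz\'alez, \emph{Locally approximating groups of homeomorphisms of manifolds}, arXiv:2410.16108, version of October 2026.

\bibitem{MW}
K.~Mann and M.~Wolff, \emph{Reconstructing maps out of groups}, arXiv:1907.03024.

\bibitem{MZ}
D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Rubin}
M.~Rubin, \emph{Locally moving groups and reconstruction problems}, Ordered groups and infinite permutation groups, Math. Appl. 354, Kluwer, 1996, 121--157.

\bibitem{Takens}
F.~Takens, \emph{Characterization of a differentiable structure by its group of diffeomorphisms}, Bol. Soc. Brasil. Mat. \textbf{10} (1979), 17--25.

\end{thebibliography}

\end{document}
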